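\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title[A short proof of a characterization of $\omega$-limit sets]
{A Short Proof of the Characterization of $\omega$-Limit Sets in Topologically Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Barwell, Good, Oprocha and Raines lists four shadowing and expansion hypotheses under which $\w$-limit sets, internally chain transitive sets and weakly incompressible sets are the same. We give a short, self-contained proof, in which only one pseudo-orbit has to be shadowed. We also show by example that the hypothesis on open expanding maps is insufficient when read literally, because it takes openness in the whole space and expansion in a subspace. Our proof covers both ways of taking the two properties in the same space.
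\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Throughout, $f$ is a continuous self-map of a compact metric space $(X,d)$, and $\w(x,f)$ denotes the \emph{$\w$-limit set} of $x$, which consists of the subsequential limits of the orbit $\{f^n(x)\}_{n\ge0}$. Two necessary conditions for a set to be of this form are classical. One is \emph{weak incompressibility}, which goes back to {\v{S}}arkovs'ki{\u\i} (see \cite{BlockCoppel}). The other is \emph{internal chain transitivity}, which Hirsch, Smith and Zhao \cite{Hirsch} show to characterize the limit sets of asymptotic pseudo-orbits.

For these conditions to be sufficient, one needs a way of passing from pseudo-orbits to orbits. Bowen \cite{Bowen} does this for Axiom A diffeomorphisms, and shifts of finite type are treated in \cite{BGKR}. Barwell, Good, Oprocha and Raines \cite[Theorem 1.1]{BGOR} give four general hypotheses for the purpose, and later developments can be found in \cite{BGO,GM,GMM,MR}. In this paper we give a simpler proof of their theorem. The terms in it are defined in Sections \ref{WI} and \ref{shad}.

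\begin{thm}\label{main}
Let $\Lambda\subseteq X$ be closed, and suppose that at least one of the following is true:
\begin{enumerate}
  \item $f$ has limit shadowing on $\Lambda$;
  \item $f$ is topologically hyperbolic;
  \item $f$ is open and expanding on $\Lambda$, in either of these senses:
  \begin{enumerate}
    \item[(i)] $f$ is open on $\Lambda$, and for some $\gamma>0$ and $\mu>1$,
    \begin{equation}\tag{$\star$}\label{star}
      d(f(x),f(y))\ge\mu\, d(x,y)\quad\text{if } x\in\Lambda,\ y\in X \text{ and } d(x,y)<\gamma;
    \end{equation}
    \item[(ii)] $f$ restricts to an open expanding self-map of the space $\Lambda$;
  \end{enumerate}
  \item $f$ is open on a neighbourhood of $\Lambda$ and has h-shadowing on $\Lambda$.
\end{enumerate}
Let $A\subseteq\Lambda$ be a closed set which is neither empty nor a single non-fixed point. Then these three statements are equivalent:
\begin{enumerate}
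  \item[(a)] $A$ is weakly incompressible;
  \item[(b)] $A$ is internally chain transitive;
  \item[(c)] $A=\w(z,f)$ for some $z\in X$.
\end{enumerate}
\end{thm}

The wording departs from that of \cite{BGOR} (we refer throughout to the arXiv version) in two places, and in both the literal statement is false. First, the empty set and a non-fixed singleton satisfy (a) vacuously and fail (c). Second, hypothesis (3) in \cite{BGOR} is (3)(i) with \eqref{star} required only for $y\in\Lambda$, so that openness refers to $X$ while expansion refers to $\Lambda$. Example \ref{counter} shows that (b) then need not imply (c), even if $f$ is open on all of $X$. The argument in \cite{BGOR} treats $f|_A$ as an open map of $A$, which is (3)(ii) with $\Lambda=A$, and the maps to which that case is applied there satisfy \eqref{star} (Remark \ref{applications}). When $\Lambda=X$ all these readings agree.

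\medskip

The original proof passes through several intermediate properties. Case (2) goes from shadowing to s-limit shadowing, by an infinite sequence of extractions of subsequences, and then to limit shadowing. Case (4) goes through dynamical indecomposability, a notion from \cite{Balibrea} involving chains of regularly closed sets. Case (3) needs, in addition, the shadowing theorem for open expanding maps \cite{Urbanski} and positive expansivity. Results of \cite{Hirsch} are used throughout. Barwell, Good and Oprocha \cite[Theorem 3.7]{BGO} give another route from h-shadowing to limit shadowing, by a summable series of corrections to an orbit. It requires h-shadowing on a neighbourhood of $\Lambda$, which (4) does not assume.

We avoid these steps by using the fact that only one pseudo-orbit has to be shadowed, and that we are free to choose it. In case (2) we choose it with small errors from the start, and the rest is the invariance of a limit set of $f\times f$. In cases (3) and (4) we choose it piece by piece. Each piece is so accurate that every orbit following it closely enough continues an orbit which has followed the earlier pieces. No errors accumulate, and a single intersection of nested compact sets gives the point $z$.

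The proof quotes no result of dynamics, but several of its ingredients are known. Lemma \ref{limit} is the classical argument for orbits \cite{BlockCoppel}, applied to asymptotic pseudo-orbits. The set of reachable points in Lemma \ref{WItoICT}, which replaces the minimal covers of \cite{BGOR}, is a standard device in the theory of chain recurrence \cite{Akin,Conley}. Concatenating finer and finer chains is also standard \cite{Hirsch,GMM}. Lemma \ref{diagonal} is the content of \cite[Theorem 3.7(2)]{BGOR}, which extends \cite{LeeSakai}; only its proof is shortened here. Condition \eqref{star} and the inclusion of balls that we derive from it come from \cite[Theorems 2.7 and 4.3]{BGO}. The closest precursor of our induction is \cite[Lemmas 4.2 and 4.3]{BGOR}, from which we take the idea that openness turns an exact hit into a covered neighbourhood.

Section \ref{WI} contains the facts that hold for every map, and Section \ref{shad} contains two lemmas on shadowing. In Section \ref{proof} we prove the theorem and then give the example.

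\section{Weak Incompressibility, Internal Chain Transitivity and Tours}\label{WI}

We write $B_r(x)$ and $B_r(M)$ for the open $r$-neighbourhoods of a point and of a set. The \emph{limit set} of a sequence is the set of its subsequential limits. A finite or infinite sequence $x_0,x_1,\ldots$ with at least two terms is a \emph{$\delta$-pseudo-orbit} if each of its errors $d(f(x_n),x_{n+1})$ is less than $\delta$. An infinite sequence whose errors tend to $0$ is an \emph{asymptotic pseudo-orbit}.

A closed set $A$ is \emph{internally chain transitive} if, for all $a,a'\in A$ and $\delta>0$, some finite $\delta$-pseudo-orbit in $A$ starts at $a$ and ends at $a'$. It is \emph{weakly incompressible} if every nonempty closed $M\subsetneq A$ meets $\cl{f(A\setminus M)}$.

\begin{lem}\label{limit}
Let $L$ be the limit set of an asymptotic pseudo-orbit $\{x_n\}$. Then $f(L)=L$, and $L$ is weakly incompressible.
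\end{lem}

\begin{proof}
If $x_{n_j}\to p$, then $x_{n_j+1}\to f(p)$, and any subsequential limit $q$ of $\{x_{n_j-1}\}$ has $f(q)=p$. Hence $f(L)=L$.

Let $M\subsetneq L$ be nonempty and closed, and let $0<r<\max_{a\in L}d(a,M)$. The sequence is infinitely often inside $B_r(M)$ and infinitely often outside it, so there are infinitely many $n$ with $x_n\notin B_r(M)$ and $x_{n+1}\in B_r(M)$. A subsequential limit $p$ of these $x_n$ lies in $L\setminus M$ and has $d(f(p),M)\le r$. Since $r$ can be arbitrarily small, the compact sets $M$ and $\cl{f(L\setminus M)}$ meet.
\end{proof}

\begin{lem}\label{WItoICT}
Let $A$ be closed and weakly incompressible, and not a single non-fixed point. Then $A$ is internally chain transitive.
\end{lem}

\begin{proof}
Fix $a\in A$ and $\delta>0$. Note first that $f(a)\in A$. Otherwise $A\ne\{a\}$, and for small $r$ the set $M=A\setminus B_r(a)$ is nonempty while $\cl{f(A\setminus M)}$ misses $A$, which contradicts weak incompressibility.

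Let $U$ be the set of last terms of finite $\delta$-pseudo-orbits in $A$ that start at $a$. Then $U$ is open in $A$, contains $f(a)$, and contains every point of $A$ at distance less than $\delta$ from $f(U)$. So $M=A\setminus U$ is a closed proper subset of $A$ that misses $\cl{f(A\setminus M)}$. It must be empty, so $U=A$.
\end{proof}

We now describe the pseudo-orbits that we shall shadow.

\begin{defn}\label{tour}
Let $A$ be nonempty and closed. Fix a sequence $\{a_k\}_{k\ge0}$ in $A$ that lists each point of a countable dense subset infinitely often. A \emph{tour} of $A$ is a sequence $\{x_n\}_{n\ge0}$ in $A$, together with times $0=t_0<t_1<\cdots$, such that $x_{t_k}=a_k$ for all $k$. Its \emph{$k$th leg} is $x_{t_k},\ldots,x_{t_{k+1}}$.
\end{defn}

Every tour has limit set $A$. If $A$ is internally chain transitive, we can choose the legs one after another, making the errors in each as small as we please.

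\section{Shadowing and Expansivity}\label{shad}

A point $z$ \emph{$\eps$-shadows} a sequence $\{x_n\}$ if $d(f^n(z),x_n)<\eps$ for all $n$, and \emph{asymptotically shadows} it if $d(f^n(z),x_n)\to0$. In the second case $\w(z,f)$ equals the limit set of $\{x_n\}$. The map has \emph{limit shadowing on $\Lambda$} if each asymptotic pseudo-orbit in $\Lambda$ is asymptotically shadowed by some point of $X$. It has \emph{shadowing} if to each $\eps>0$ corresponds a $\delta>0$ for which every infinite $\delta$-pseudo-orbit is $\eps$-shadowed by some point.

A \emph{full orbit} is a sequence $\{p_n\}_{n\in\Z}$ with $f(p_n)=p_{n+1}$ for all $n$. A surjection $f$ is \emph{$c$-expansive}, with constant $b>0$, if any two full orbits with $d(p_n,q_n)<b$ for all $n\in\Z$ have $p_0=q_0$. A $c$-expansive map with shadowing is \emph{topologically hyperbolic}.

\begin{lem}\label{diagonal}
Let $f$ be $c$-expansive with constant $b$. A point $z$ that $b/2$-shadows an asymptotic pseudo-orbit $\{x_n\}$ also shadows it asymptotically.
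\end{lem}

\begin{proof}
The pairs $(f^n(z),x_n)$ form an asymptotic pseudo-orbit of $f\times f$. By Lemma \ref{limit}, $f\times f$ maps its limit set $L$ onto itself, so every point of $L$ lies on a full orbit in $L$. All $(p,q)\in L$ have $d(p,q)\le b/2$, so $c$-expansivity puts $L$ in the diagonal. By compactness, $d(f^n(z),x_n)\to0$.
\end{proof}

The map $f$ is \emph{open on} a set $Y\subseteq X$ if, for each $x\in Y$, it takes neighbourhoods of $x$ in $X$ to neighbourhoods of $f(x)$ in $X$; neighbourhoods need not be open. It is \emph{expanding} if \eqref{star} holds with $\Lambda=X$. For a finite sequence $\xi=(x_0,\ldots,x_m)$ with $m\ge1$, consider the open set
\[
  V_\eps(\xi)=\{y\in X : d(f^i(y),x_i)<\eps \text{ for } 0\le i<m\}.
\]
Then $f$ has \emph{h-shadowing on $\Lambda$} if to each $\eps>0$ corresponds a $\delta>0$ such that $x_m\in f^m(V_\eps(\xi))$ for every $\delta$-pseudo-orbit $\xi=(x_0,\ldots,x_m)$ in $\Lambda$.

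\begin{lem}\label{cover}
Assume hypothesis \textup{(3)(i)} or \textup{(4)} of Theorem \ref{main}. For each $\eps>0$ there is a $\delta>0$ such that $f^m(V_\eps(\xi))$ is a neighbourhood of $x_m$ for every $\delta$-pseudo-orbit $\xi=(x_0,\ldots,x_m)$ in $\Lambda$.
\end{lem}

\begin{proof}
The set $V=V_\eps(\xi)$ grows with $\eps$, so it is enough to treat small $\eps$.

Under (4), let $\eps$ be so small that $f$ is open on $B_\eps(\Lambda)$, and take $\delta$ from h-shadowing. Since $f^i(V)\subseteq B_\eps(\Lambda)$ for $i<m$, the sets $f(V),\ldots,f^m(V)$ are in turn open, and the last of them contains $x_m$.

Under (3)(i), there is an $\eta>0$ with $B_\eta(f(x))\subseteq f(B_\gamma(x))$ for all $x\in\Lambda$. If not, compactness gives $u_n\to u$ in $\Lambda$ and $w_n\to f(u)$ with $w_n\notin f(B_\gamma(u_n))$. This is impossible, because for large $n$ the set $f(B_\gamma(u_n))$ contains $f(B_{\gamma/2}(u))$, a neighbourhood of $f(u)$.

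Now let $\eps\le\eta/\mu$ and $\delta=(\mu-1)\eps$. Any $w\in B_\eps(x_{i+1})$ has $d(w,f(x_i))<\mu\eps\le\eta$. So $w=f(y)$ for some $y\in B_\gamma(x_i)$, and \eqref{star} gives $y\in B_\eps(x_i)$. Pulling back $m$ times in this way shows that $B_\eps(x_m)\subseteq f^m(V)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
An orbit is an asymptotic pseudo-orbit, so (c) implies (a) by Lemma \ref{limit}, and (a) implies (b) by Lemma \ref{WItoICT}. Assume (b). To obtain (c), it suffices to find a tour $\{x_n\}$ of $A$ and a point $z$ that shadows it asymptotically.

In case (1), take a tour whose $k$th leg is a $2^{-k}$-pseudo-orbit for each $k$, and apply limit shadowing.

In case (2), let $b$ be the expansivity constant, and take $\delta$ from shadowing with $\eps=b/2$. A tour whose $k$th leg is a $2^{-k}\delta$-pseudo-orbit for each $k$ is $b/2$-shadowed by some $z$, and Lemma \ref{diagonal} applies.

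Case (3)(ii) is case (3)(i) for the map $f|_\Lambda$ of the space $\Lambda$.

In cases (3)(i) and (4), we choose the legs in turn, together with sets $X=Z_0\supseteq Z_1\supseteq\cdots$ such that
\[
  f^{t_k}(Z_k)\text{ is a neighbourhood of }a_k.
\]
This holds for $k=0$. Given $t_k$ and $Z_k$, pick $0<\eps\le2^{-k}$ with $B_\eps(a_k)\subseteq f^{t_k}(Z_k)$, and take $\delta$ from Lemma \ref{cover}. Let the $k$th leg be any $\delta$-pseudo-orbit $\xi$ in $A$ from $a_k$ to $a_{k+1}$; its length determines $t_{k+1}$. Put
\[
  Z_{k+1}=Z_k\cap f^{-t_k}(V_\eps(\xi)).
\]
Since $V_\eps(\xi)\subseteq B_\eps(a_k)\subseteq f^{t_k}(Z_k)$, we have $f^{t_k}(Z_{k+1})=V_\eps(\xi)$. So $f^{t_{k+1}}(Z_{k+1})$ is a neighbourhood of $a_{k+1}$, by Lemma \ref{cover}.

The sets $Z_k$ are nonempty and nested, so there is a point $z\in\bigcap_k\cl{Z_k}$. Because $z\in\cl{Z_{k+1}}$, we have $d(f^n(z),x_n)\le2^{-k}$ for $t_k\le n<t_{k+1}$. Thus $z$ asymptotically shadows the tour.
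\end{proof}

\begin{rem}\label{applications}
In \cite[Corollary 1.2]{BGOR}, case (3) is applied to two kinds of map, and asking for \eqref{star} costs nothing for either. A one-sided shift satisfies \eqref{star} on the whole space. A piecewise linear interval map, with finitely many pieces and slopes of modulus greater than $1$, satisfies it on every closed set that avoids the turning points. If $\Lambda$ avoids the images of the turning points, then any closed internally chain transitive $A\subseteq\Lambda$ is such a set, because $f(A)\subseteq A$; so one can take $A$ in place of $\Lambda$.
\end{rem}

The following example is not needed for the proof. It shows that in (3)(i) the point $y$ cannot be restricted to $\Lambda$. The idea is to make a non-periodic orbit of the full shift isolated by doubling points, in the manner of the Alexandroff duplicate.

\begin{eg}\label{counter}
There is a continuous open map $f$ of a compact metric space $X$, with a closed set $\Lambda=f(\Lambda)$, such that $f|_\Lambda$ is expanding and $\Lambda$ satisfies (a) and (b) but not (c).

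Let $\sigma$ be the shift on $\Sigma=\{0,1\}^{\N}$, where $\N=\{0,1,\ldots\}$. Give $\Sigma$ the metric $\rho(s,t)=2^{-i}$, where $i$ is the first place at which $s$ and $t$ differ, so that $\sigma$ doubles all distances less than $1$. For $n\in\Z$ define $p_n\in\Sigma$ by
\[
  p_n(i)=1\iff n+i\in\{1,2,4,8,\ldots\}.
\]
Then $\sigma(p_n)=p_{n+1}$, and no $p_n$ is periodic. Put $P=\{p_n:n\in\Z\}$ and $S=\cl{P}$. Each $p_n$ contains infinitely many $1$s, whereas any subsequential limit of $p_n$ as $|n|\to\infty$ contains at most one. Hence each $p_n$ is isolated in $S$, and $\sigma(S\setminus P)\subseteq S\setminus P$.

Write down the blocks $p_{-k},p_{-k+1},\ldots,p_{2^k}$ for $k=1,2,\ldots$ in succession. Both $\sigma(p_{2^k})$ and $p_{-k-1}$ tend to $000\ldots$, so the result is an asymptotic pseudo-orbit, and its limit set is $S$. By Lemmas \ref{limit} and \ref{WItoICT}, $\sigma(S)=S$, and $S$ is weakly incompressible and internally chain transitive.

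The set $D=\bigcup_{m\ge0}\sigma^{-m}(P)$ is countable, and $s\in D$ if and only if $\sigma(s)\in D$. Choose $h\colon D\to(0,1]$ so that $\{s:h(s)>r\}$ is finite for every $r>0$, and so that
\[
  h(p)\le\rho(p,S\setminus\{p\})\quad\text{for all }p\in P.
\]
Write $\hat s=(s,h(s))$, and let
\[
  X=(\Sigma\times\{0\})\cup\{\hat s:s\in D\}\subseteq\Sigma\times[0,1],
\]
with the maximum metric. Then $X$ is compact and each $\hat s$ is isolated in $X$. Define
\[
  f(s,0)=(\sigma(s),0),\qquad f(\hat s)=\widehat{\sigma(s)}.
\]
For a sequence $\{s_n\}$ in $D$, we have $h(s_n)\to0$ exactly when no point occurs in it infinitely often. Since $\sigma$ is two-to-one, $h(s_n)\to0$ therefore implies $h(\sigma(s_n))\to0$, and so $f$ is continuous. The first symbol of $s$ splits $X$ into two clopen sets. Each is mapped by $f$ bijectively, hence homeomorphically, onto $X$. Thus $f$ is open.

Finally, let
\[
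  \Lambda=\{\hat p:p\in P\}\cup\big((S\setminus P)\times\{0\}\big).
\]
For distinct $s,t\in S$, the points of $\Lambda$ over $s$ and $t$ both have second coordinate in $[0,\rho(s,t)]$. So the projection of $\Lambda$ onto $S$ is an isometry, and it conjugates $f|_\Lambda$ to $\sigma|_S$. It follows that $\Lambda$ is closed, that $f(\Lambda)=\Lambda$, that $f|_\Lambda$ is expanding, and that $\Lambda$ satisfies (a) and (b). But if $\Lambda=\w(z,f)$, the orbit of $z$ visits the isolated point $\hat p_0$ more than once. Then $p_0$ is periodic, which it is not.
\hfill$\square$
\end{eg}

\end{document}
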